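\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\df}{def}

\title{Exactly Envy-Free Matchings of Trimmed Items\\ with Quasi-Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free matchings in which each of $n$ agents receives one item, and items may be trimmed. Utilities are arbitrary continuous monotone functions of the size of an item, accessed by evaluation and cut queries. The earlier protocols that we know for this problem need exponentially many queries. We prove that quasi-polynomially many suffice if a small fraction of the items are spare. For every $s\in\{1,\dots,n\}$, after evaluating the whole items, a deterministic protocol with $\exp(O((n/s)^2\log^9 n))$ queries finds an exactly envy-free matching that gives every agent at least the value of her $(n+s+1)$-st best whole item. With the same number of Robertson--Webb queries, we find an exactly envy-free partial division of a cake in which every agent receives a single interval of value at least $1/(n+s+1)$. In particular, a share of $(1-o(1))/n$ takes quasi-polynomially many queries. The previous guarantee for connected pieces, due to Aziz and Mackenzie, was $1/(3n)$ with $n^{O(n)}$ queries.
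\end{abstract}

\section{Introduction}

In the \emph{house allocation problem}, every agent is to receive one item, and a matching is \emph{envy-free} if nobody prefers the item of somebody else. Ito et al.~\cite{Ito} studied how to improve an envy-free matching with items that lie unassigned on the table. In their process, one agent at a time takes a better item, provided that no envy arises. They proved that the outcome does not depend on the order of the moves, and they investigated how a central authority can shorten the process.

Behind this lies the question of how much coordination it takes to reach a \emph{good} envy-free matching. With indivisible items there may be no envy-free matching at all, for instance when all agents share one strict ranking. The classical remedy is to make popular items less attractive. We may cut a strip off a plot of land, shorten a lease, or attach a price. We call all of these \emph{trimming}. With trimming, good envy-free matchings exist for general continuous preferences~\cite{Gale,Quinzii,DG}. However, they rely on exact ties, and moves of single agents cannot reach them. When one piece changes, a whole group of pieces has to change with it, and the ties inside the group have to be computed again. The protocols of~\cite{AM,YB} do this recursively and use exponentially many queries.

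The same difficulty appears in cake cutting when every agent must receive a single interval. No finite protocol finds a complete envy-free division of this kind for three or more agents~\cite{Stromquist}, so some cake has to be discarded. The questions are then how much each agent can be guaranteed, and at what cost.

In this paper, we show that a few items on the table remove the exponential cost. Let $1\le s\le n$. We find an exactly envy-free matching in which every agent gets at least the value of her $(n+s+1)$-st best whole item. Apart from evaluating the whole items, this takes $\exp(O((n/s)^2\log^9 n))$ queries (Theorem~\ref{thm:house}). We assume no additivity, quasi-linearity, Lipschitz bound, or bound on bit length. For strictly increasing utilities, any given envy-free matching can be reformed into such a matching without hurting anyone (Corollary~\ref{cor:reform}). Within the same query bound, we obtain an exactly envy-free allocation of intervals of a cake in which every agent gets at least $1/(n+s+1)$ (Theorem~\ref{thm:cake}). For $s=\lceil n/\log n\rceil$, the share is $(1-o(1))/n$ and the number of queries is $\exp(O(\log^{11}n))$. Identical agents show that nothing better than the $n$-th best item, or the share $1/n$, can be guaranteed. Our bounds count queries only. Between queries, the protocols search finite sets exhaustively.

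The proof works with a \emph{ladder}, an increasing sequence of size vectors in which each vector is envy-free up to the next one. Every exact solution has a ladder below it that can be found by few queries (Theorem~\ref{thm:round}). Conversely, a ladder of polylogarithmic length encloses an exact solution of a slightly perturbed instance (Theorem~\ref{thm:refine}). Thus we can zoom in, at a small loss each time. The main difficulty is that polynomially many zooms may be needed, so the losses must not accumulate. We show that after logarithmically many zooms, either the loss can be undone completely, or the instance splits in two and the loss can be charged to the smaller part (Theorem~\ref{thm:core}). The spare items then absorb what remains (Theorem~\ref{thm:main}).

\paragraph{Related Work}
Gan, Suksompong, and Voudouris~\cite{GSV} gave a polynomial-time test for the existence of an envy-free matching of indivisible items. Markets with prices and general utilities were studied by Quinzii~\cite{Quinzii}, Gale~\cite{Gale}, and Demange and Gale~\cite{DG}. Alaei, Jain, and Malekian~\cite{AJM} characterized their equilibria inductively through those of smaller markets.

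The use of spare pieces goes back to Brams and Taylor~\cite{BT}, whose trimming procedure needs exponentially many of them. Segal-Halevi, Hassidim, and Aumann~\cite{SHA} built on it to obtain envy-free connected pieces of value at least $1/2^{n-1}$. The SubCore protocol of Aziz and Mackenzie~\cite{AM} finds an envy-free matching of trimmed pieces recursively. With it, they obtained connected pieces of value at least $1/(3n)$ with $n^{O(n)}$ queries. Ye and Bai~\cite{YB} gave a variant of SubCore with $n^{O(1)}2^n$ queries.

Complete envy-free cake cutting has recently been solved with polynomially many queries, in expectation by Mackenzie and Suzuki~\cite{MS} and by Farhadi and Hajiaghayi~\cite{FH}, and deterministically by Aziz~\cite{Aziz}. These results concern additive valuations and give each agent a union of intervals. For connected pieces with approximate envy-freeness, see~\cite{MS2}.

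Several ingredients of our proof are borrowed. Measuring progress by edges that are deleted forever follows Tardos~\cite{Tardos}. Our growth arguments are relatives of the bound on augmenting paths of Hopcroft and Karp~\cite{HK}. Charging a cut to its smaller side is standard in graph decomposition. The averaging argument in Section~\ref{sec:cake} is in the style of Gale~\cite{Gale}; see also Meunier and Su~\cite{MeunierSu}.

\section{Preliminaries}

Let $N$ be a set of $n\ge2$ agents and $M$ a set of $m\ge2$ items. An item can be given at any \emph{size} in $[0,1]$, where size $1$ means the whole item. For $i\in N$ and $a\in M$, the utility function $v_{ia}\colon[0,1]\to\mathbb{R}_{\ge0}$ is continuous and nondecreasing. An \emph{evaluation query} returns $v_{ia}(x)$ for a given $x$. A \emph{cut query} returns
\[
\Cut(i,a,t):=\min\{x\in[0,1]\mid v_{ia}(x)\ge t\},
\]
or reports that there is no such $x$. Answers are exact real numbers. Logarithms are binary. For $c\in\mathbb{R}^M$ and $T\subseteq M$, we write $c(T):=\sum_{a\in T}c_a$.

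A \emph{size vector} is an element of $[0,1]^M$, and size vectors are compared coordinatewise. A \emph{matching} is a pair $(\mu,x)$ of an injection $\mu\colon N\to M$ and a size vector $x$. It is \emph{envy-free} if
\[
v_{i\mu(i)}(x_{\mu(i)})\ge v_{i\mu(j)}(x_{\mu(j)})\qquad\text{for all } i,j\in N.
\]
Let $u_i(x):=\max_{a\in M}v_{ia}(x_a)$. For size vectors $x\le y$, we define the bipartite graph
\[
H(x,y):=\{(i,a)\in N\times M\mid v_{ia}(y_a)\ge u_i(x)\},
\]
and we put $H(x):=H(x,x)$. Thus $H(x)$ joins every agent to her favorite items at sizes $x$. By monotonicity,
\begin{equation}\label{eq:nest}
x\le x'\le y'\le y\quad\Longrightarrow\quad H(x',y')\subseteq H(x,y).
\end{equation}
A graph is \emph{$q$-expanding} if every $S\subseteq N$ has at least $q|S|$ neighbors. If $H(x)$ is $1$-expanding, then Hall's theorem gives an envy-free matching in which every agent $i$ has utility $u_i(x)$.

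A \emph{ladder of length $\rho\ge1$} is a sequence $X=(x^0,\dots,x^\rho)$ of size vectors with $x^0\le\dots\le x^\rho$. Its \emph{steps} are the graphs $H_r(X):=H(x^r,x^{r+1})$ for $0\le r<\rho$. Its \emph{box} is $\{y\mid x^0\le y\le x^\rho\}$, and its \emph{graph} is $H(X):=H(x^0,x^\rho)$. By~\eqref{eq:nest}, $H(X)$ contains every step. The ladder \emph{moves} item $a$ if $x^0_a<x^\rho_a$.

\paragraph{Example}
Let there be two agents and two items $a,b$, with $v_{ia}(x)=2x$ and $v_{ib}(x)=x$ for both agents. A matching is envy-free exactly when $2x_a=x_b$. The best such matching has sizes $(1/2,1)$. From the sizes $(0,0)$, no single agent can improve without causing envy. The vectors $x^r=(r/(2\rho),r/\rho)$ form a ladder all of whose steps are complete bipartite graphs.

\section{Rounding and Equilibria}

This section provides two tools. The first replaces an unknown size vector by a ladder on a known grid.

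\begin{theorem}\label{thm:round}
Let $L\ge1$, and let $G_0(a)\subseteq[0,1]$ $(a\in M)$ be nonempty finite sets of total size $g$. With at most $g(2nm)^{L+2}$ queries, we can construct finite sets $G_L(a)\supseteq G_0(a)$ and learn every $v_{ia}$ on $G_L(a)$, so that the following holds. For every size vector $y$ with $y_a\ge\min G_0(a)$ for all $a$, there is a ladder $(z^0,\dots,z^L)$ such that
\begin{itemize}
\item $z^r_a\in G_L(a)$ for all $r$ and $a$, and $z^L\le y$;
\item $z^0_a$ is the largest element of $G_0(a)$ not exceeding $y_a$;
\item every step contains $H(y)$.
\end{itemize}
\end{theorem}
\begin{proof}
We obtain $G_{r+1}(a)$ from $G_r(a)$ by adding $\Cut(i,a,v_{ib}(x))$ for all $i\in N$, $b\in M$, and $x\in G_r(b)$, whenever this cut exists. Each round multiplies the total size by at most $2nm$, which gives the query bound.

Let $z^r_a$ be the largest element of $G_r(a)$ not exceeding $y_a$. Take $(i,a)\in H(y)$ and $b\in M$, and put $t:=v_{ib}(z^r_b)$. Then $t\le v_{ib}(y_b)\le v_{ia}(y_a)$. Hence $\Cut(i,a,t)$ exists, is at most $y_a$, and belongs to $G_{r+1}(a)$. It is therefore at most $z^{r+1}_a$, and so $v_{ia}(z^{r+1}_a)\ge t$. Since $b$ was arbitrary, $(i,a)\in H(z^r,z^{r+1})$.
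\end{proof}

A protocol never needs to know $y$. There are finitely many ladders of length $L$ on the grid, and their steps can be computed without further queries. Once we prove that one of them has a required property, the protocol can find such a ladder by enumeration. We call this \emph{searching the grid}.

The second tool is an existence statement, used only in the analysis. Each item slides along a ladder according to its own clock $\tau_a$, and each agent spreads a demand of $q$ over her favorite items.

\begin{theorem}\label{thm:eq}
Let $X=(x^0,\dots,x^\rho)$ be a ladder, $C\subseteq N$, and $q>0$. Let $P\subseteq\mathbb{R}^M$ be nonempty, compact, and convex. Then there are a vector $y$ in the box of $X$, vectors $\tau\in[0,\rho]^M$ and $c\in P$, and numbers $w_{ia}\ge0$ $(i\in C,\ a\in M)$ with the following properties, where $\ell_a:=\sum_{i\in C}w_{ia}$.
\begin{description}
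\item[E1.] $\sum_a w_{ia}=q$ for every $i\in C$, and $w_{ia}>0$ only if $(i,a)\in H(y)$.
\item[E2.] The vector $c$ minimizes $\sum_a c_a\tau_a$ over $P$.
\item[E3.] If $\tau_a<\rho$, then $\ell_a\ge c_a$. If $\tau_a>0$, then $\ell_a\le c_a$.
\item[E4.] Let $w_{ib}>0$, $\tau_b\le r$, and $(i,a)\in H_r(X)$. Then $\tau_a<r+1$. If also $x^r_a=x^{r+1}_a$, then $\tau_a\le r$.
\item[E5.] If $w_{ib}>0$, $\tau_b<\rho$, and $(i,a)\in H(x^\rho)$, then $\tau_a<\rho$.
\item[E6.] If $\tau_a=\rho$, then $y_a=x^\rho_a$.
\end{description}
\end{theorem}
\begin{proof}
Let $x_a(\cdot)$ be the piecewise linear function on $[0,\rho]$ with $x_a(r)=x^r_a$. For $\zeta>0$, put $v^\zeta_{ia}(t):=v_{ia}(x_a(t))+\zeta t$. Let $W$ be the set of nonnegative $C\times M$ matrices with row sums $q$. We map $(\tau,w,c)\in[0,\rho]^M\times W\times P$ to the set of triples $(\tau',w',c')$ in the same domain such that
\begin{itemize}
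\item $\tau'$ maximizes $\sum_a\tau'_a(c_a-\ell_a)$,
\item $w'$ maximizes $\sum_{i,a}w'_{ia}v^\zeta_{ia}(\tau_a)$, and
\item $c'$ minimizes $\sum_a c'_a\tau_a$.
\end{itemize}
The domain is compact and convex, the values are nonempty and convex, and the correspondence has a closed graph. By Kakutani's theorem~\cite{Kakutani}, it has a fixed point. A fixed point satisfies E2 and E3, and
\begin{equation}\label{eq:fav}
w_{ib}>0\quad\Longrightarrow\quad v^\zeta_{ib}(\tau_b)\ge v^\zeta_{ia}(\tau_a)\ \text{ for all }a\in M.
\end{equation}

In the situation of E4, we have $v^\zeta_{ib}(\tau_b)\le u_i(x^r)+\zeta r$. If either conclusion fails, then $\tau_a>r$ and $x_a(\tau_a)\ge x^{r+1}_a$. This gives $v^\zeta_{ia}(\tau_a)>u_i(x^r)+\zeta r$, contrary to~\eqref{eq:fav}. In the situation of E5, $\tau_a=\rho$ would give $v^\zeta_{ia}(\tau_a)=u_i(x^\rho)+\zeta\rho>v^\zeta_{ib}(\tau_b)$, again contrary to~\eqref{eq:fav}.

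Choose fixed points for a sequence $\zeta\to0$. After passing to a subsequence, the support of $w$ and the set $\{a\mid\tau_a=\rho\}$ are constant, and $(x_a(\tau_a))_{a\in M}$ converges to a vector $y$. By~\eqref{eq:fav} and continuity, the common support is contained in $H(y)$. Hence $y$, together with any one fixed point of the subsequence, also satisfies E1 and E6.
\end{proof}

\section{From Ladders to Matchings}

\subsection{Parameters and subinstances}

Fix $\varepsilon\in(0,1]$, and define
\begin{equation}\label{eq:par}
h:=\lceil\log m\rceil+1,\qquad Q:=\lceil h/\varepsilon\rceil,\qquad
\delta:=\frac{1}{12Qh^2},\qquad R:=50Qh^3.
\end{equation}
Then $h\ge2$ and $R=O(\varepsilon^{-1}\log^4m)$. Until Section~\ref{sec:all}, we also fix a multiple $q\in[1,2]$ of $1/Q$.

A \emph{subinstance} is a triple $(C,I,K)$ with $C\subseteq N$ and $K\subseteq I\subseteq M$. The agents in $C$ are to be served by the items in $I$, and only the items in $K$ may move. The items outside $I$ still count in the definition of $u_i$. For a graph $H$ and $S\subseteq C$, let $\Gamma_H(S)$ be the set of neighbors of $S$ that belong to $I$. The \emph{deficiency} of $H$ in the subinstance is
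\[
\df(H):=\max_{S\subseteq C}\bigl(q|S|-|\Gamma_H(S)|\bigr).
\]
It is a nonnegative multiple of $1/Q$.

For $T\subseteq M$, put $\beta(T):=\min\{|K\cap T|,|K\setminus T|\}$. For $d\ge0$ and $\gamma\in[0,1]$, we call $H$ \emph{$(d,\gamma)$-good} if
\[
q|S|\le|\Gamma_H(S)|+\gamma\,\beta(\Gamma_H(S))+d\qquad\text{for all }S\subseteq C.
\]
So a violation beyond $d$ is permitted only in proportion to the smaller side of the corresponding cut of $K$. Being $(d,0)$-good means having deficiency at most $d$. Since $K\subseteq I$ and $\gamma\le1$, the function $T\mapsto|T\cap I|+\gamma\beta(T)$ is nondecreasing. Hence adding edges preserves goodness.

\subsection{Refining a ladder}

We first show that a long ladder encloses an exact solution that is almost as good as its steps.

\begin{theorem}\label{thm:refine}
Let $X$ be a ladder of length $R$ that moves only items in $K$. Suppose that its steps are $(d,\gamma)$-good, where $\gamma+\delta\le1$. Then its box contains a vector $y$ such that $H(y)$ is $(d,\gamma+\delta)$-good.
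\end{theorem}
\begin{proof}
Put $\gamma':=\gamma+\delta$ and $k:=|K|$. Let $P$ be the set of vectors $\mathbf{1}_I+\gamma'e+f$ such that
\begin{itemize}
\item $e\in[-1,1]^M$ vanishes outside $K$ and $e(K)=0$, and
\item $f\ge0$ and $f(M)=d$.
\end{itemize}
Here $\mathbf{1}_I$ is the indicator vector of $I$. Since $e(T)\le|K\cap T|$ and $e(T)=-e(K\setminus T)\le|K\setminus T|$, every $c\in P$ satisfies
\begin{equation}\label{eq:cap}
c(T)\le|T\cap I|+\gamma'\beta(T)+d\qquad\text{for all }T\subseteq M.
\end{equation}
Apply Theorem~\ref{thm:eq} to obtain $y,\tau,c,w$, and put $T_t:=\{a\mid\tau_a\le t\}$.

\begin{claim}\label{cl:tight}
If $t\in[0,R)$ and $T_t\neq\emptyset$, then equality holds in~\eqref{eq:cap} for $T=T_t$.
\end{claim}
\begin{proof}
Sort the items by nondecreasing $\tau_a$. Let $e$ be $1$ on the first $\lfloor k/2\rfloor$ items of $K$, $-1$ on the last $\lfloor k/2\rfloor$ items of $K$, and $0$ elsewhere. Let $f$ put all of $d$ on the first item of $M$. The resulting vector of $P$ attains equality for all nonempty sets $T_t$ simultaneously. Now
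\[
\sum_a c_a\tau_a=R\,c(M)-\int_0^R c(T_t)\,\mathrm{d}t,
\]
and $c(M)$ is constant on $P$. By E2, the vector $c$ attains equality for almost all $t$ with $T_t\ne\emptyset$. The claim follows because $T_t$ is constant on some interval starting at $t$.
\end{proof}

\begin{claim}\label{cl:noover}
We have $\ell_a\le c_a$ for every item $a$.
\end{claim}
\begin{proof}
Suppose that $\ell_a>c_a$. Then $a\in T_0$ by E3. Fix an integer $r$ with $0\le r<R$. Let $S_r$ be the set of agents $i$ with $w_{ib}>0$ for some $b\in T_r$. By E1, E3, and Claim~\ref{cl:tight},
\[
q|S_r|\ge\ell(T_r)>c(T_r)=|T_r\cap I|+\gamma'\beta(T_r)+d.
\]
By E4, the neighbors of $S_r$ in $H_r(X)$ lie in $T_r\cup(T_{r+1}\cap K)$. Writing $k_r:=|T_r\cap K|$, we obtain from the goodness of $H_r(X)$ that
\[
q|S_r|\le|T_r\cap I|+\gamma\beta(T_r)+d+(1+\gamma)(k_{r+1}-k_r).
\]
Together, these inequalities give
\[
k_{r+1}-k_r>\frac{\delta}{2}\min\{k_r,k-k_r\}\qquad(0\le r<R).
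\]
In particular, $k_0<k_1<\dots<k_R=k$. For $1\le r\le R-1$, the ratio $k_r/(k-k_r)$ therefore lies between $1/m$ and $m$. From one such $r$ to the next, it grows by a factor of at least $1+\delta/2$. Hence $(1+\delta/2)^{R-2}\le m^2$. On the other hand, $R-2\ge4h/\delta$, so $(1+\delta/2)^{R-2}\ge2^{2h}>m^2$. This is a contradiction.
\end{proof}

Let $S\subseteq C$, and let $T$ be the set of all its neighbors in $H(y)$. By E1, Claim~\ref{cl:noover}, and~\eqref{eq:cap},
\[
q|S|\le\ell(T)\le c(T)\le|T\cap I|+\gamma'\beta(T)+d.
\]
Since $\beta(T)=\beta(T\cap I)$, the graph $H(y)$ is $(d,\gamma')$-good.
\end{proof}

We combine this with Theorem~\ref{thm:round} for $G_0(a)=\{x^0_a,x^R_a\}$ and $L=2R^2$. By searching the grid, we find a ladder $(z^0,\dots,z^{2R^2})$ in the box of $X$ whose steps are $(d,\gamma+\delta)$-good. We cut it into $2R$ consecutive ladders of length $R$, called \emph{blocks}. The vectors $p^r:=z^{rR}$ $(0\le r\le2R)$ are the \emph{block endpoints}. We call this whole operation \emph{refining} $X$. It takes $(nm)^{O(R^2)}$ queries.

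\subsection{Serving almost everyone}

The next theorem is the heart of the paper. It finds a single size vector whose deficiency is barely larger than that of the given steps. The loss depends only on the number of items that may move. We put $0\log0:=0$.

\begin{theorem}\label{thm:core}
Let $(C,I,K)$ be a subinstance with $|K|=k$, and let $d\ge0$ be a multiple of $1/Q$. Suppose that we are given a ladder $X=(x^0,\dots,x^R)$ that moves only items in $K$ and whose steps have deficiency at most $d$. With $(nm)^{O(R^2)}$ queries, we can find $y$ in the box of $X$ such that
\[
\df(H(y))\le d+\frac{k\log k}{4Qh}.
\]
\end{theorem}
\begin{proof}
We describe a recursive protocol and justify each step as we state it.

\medskip\noindent\textbf{Step 1: Compress the ladder.}
Put $\bar x^0:=x^0$. Let $\bar x^{r+1}_a$ be the maximum of $\bar x^r_a$ and the numbers $\Cut(i,a,u_i(\bar x^r))$ over all $i$ with $(i,a)\in H_r(X)$. If $\bar x^r\le x^r$, then for such $i$ we have
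\[
u_i(\bar x^r)\le u_i(x^r)\le v_{ia}(x^{r+1}_a).
\]
By induction, all these cuts exist and $\bar x^r\le x^r$ for every $r$. Thus $\bar X=(\bar x^0,\dots,\bar x^R)$ is a ladder in the box of $X$, and $H_r(\bar X)\supseteq H_r(X)$. In particular, its steps are $(d,0)$-good.

\medskip\noindent\textbf{Step 2: Finish or delete an edge.}
Refine $\bar X$, and let $p^0,\dots,p^{2R}$ be the block endpoints. By~\eqref{eq:nest}, the graph of every block is contained in $H(X)$.

\begin{claim}\label{cl:kill}
If the graph of every block equals $H(X)$, then $H(p^R)=H(X)$.
\end{claim}
\begin{proof}
We show $p^r\ge\bar x^r$ for $r\le R$ by induction. This holds for $r=0$. Suppose that it holds for some $r<R$. Every $(i,a)\in H_r(X)$ belongs to $H(X)=H(p^r,p^{r+1})$, and so $v_{ia}(p^{r+1}_a)\ge u_i(p^r)\ge u_i(\bar x^r)$. We also have $p^{r+1}\ge\bar x^r$. By the definition of $\bar X$, it follows that $p^{r+1}\ge\bar x^{r+1}$.

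All blocks lie in the box of $\bar X$, so $p^{R+1}\le\bar x^R\le p^R$. Hence $p^R=p^{R+1}$, and $H(p^R)=H(p^R,p^{R+1})=H(X)$.
\end{proof}

In the case of Claim~\ref{cl:kill}, we return $p^R$. Its graph contains the steps of $X$ and so has deficiency at most $d$. Otherwise, we choose a block $X_1$ with $H(X_1)\subsetneq H(X)$.

\medskip\noindent\textbf{Step 3: Descend into the worst blocks.}
For $j=1,\dots,h-1$, refine $X_j$, and let $X_{j+1}$ be a block whose graph has the largest deficiency. The steps of $X_j$ are $(d,j\delta)$-good, and $h\delta\le1$. Hence $H(X_j)$ is $(d,h\delta)$-good for all $j\le h$. Define
\[
\Delta_j:=\max\{0,\ \df(H(X_j))-d\}.
\]

\begin{claim}\label{cl:pigeon}
There is $j\in\{1,\dots,h-1\}$ with $\Delta_{j+1}\le2\Delta_j$.
\end{claim}
\begin{proof}
Otherwise $\Delta_2>0$, so $\Delta_2\ge1/Q$ and $\Delta_h\ge2^{h-2}/Q\ge m/(2Q)$. But goodness gives $\Delta_h\le h\delta m/2=m/(24Qh)$.
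\end{proof}

Fix such a $j$, and put $\Delta:=\Delta_j$. From now on, $p^0,\dots,p^{2R}$ denote the block endpoints obtained by refining $X_j$. Since $X_{j+1}$ was a worst block,
\begin{equation}\label{eq:blocks}
\df(H(p^r,p^{r+1}))\le d+2\Delta\qquad(0\le r<2R).
\end{equation}

\medskip\noindent\textbf{Step 4: If $\Delta=0$, start again.}
In this case, we replace $X$ by $(p^0,\dots,p^R)$ and return to Step~1. By~\eqref{eq:blocks}, the new ladder satisfies the hypothesis with the same $d$, so nothing has been lost. Its graph is contained in $H(X_1)$ and thus has fewer edges than before. This can happen at most $nm$ times.

\medskip\noindent\textbf{Step 5: If $\Delta>0$, split.}
Choose $S\subseteq C$ such that $T:=\Gamma_{H(X_j)}(S)$ satisfies
\begin{equation}\label{eq:viol}
q|S|-|T|=d+\Delta.
\end{equation}
Put $k':=|K\cap T|$ and $k'':=|K\setminus T|$. The goodness of $H(X_j)$ gives
\begin{equation}\label{eq:charge}
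\Delta\le h\delta\min\{k',k''\}.
\end{equation}
In particular, $k'$ and $k''$ are positive, and hence both are smaller than $k$. We give the lower half of the ladder to $T$ and the upper half to the other items. Precisely, we form the following two subinstances and ladders, where $0\le r\le R$.
\[
\begin{array}{c|c|c|c}
\text{ladder}&\text{subinstance}&\text{size of }a\in T&\text{size of }a\notin T\\\hline
X'&(S,\ T,\ K\cap T)&p^r_a&p^{2R}_a\\
X''&(C\setminus S,\ I\setminus T,\ K\setminus T)&p^R_a&p^{R+r}_a
\end{array}
\]
The ladder $X'$ moves only items in $K\cap T$, and $X''$ moves only items in $K\setminus T$.

\begin{claim}\label{cl:split}
In their respective subinstances, the steps of $X'$ have deficiency at most $d+2\Delta$, and the steps of $X''$ have deficiency at most $\Delta$.
\end{claim}
\begin{proof}
Let $0\le r<R$, and let $(i,a)\in H(p^r,p^{r+1})$ with $i\in S$ and $a\in I$. Then $a\in T$ by~\eqref{eq:nest}. For $b\in I\setminus T$, we have $(i,b)\notin H(X_j)$, and so $v_{ib}(p^{2R}_b)<u_i(p^r)$. For $b\notin I$, we have $p^{2R}_b=p^r_b$. Therefore $(i,a)\in H_r(X')$, and the first assertion follows from~\eqref{eq:blocks}.

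Next, put $H:=H(p^{R+r},p^{R+r+1})$. In passing to $X''$, we only decrease the sizes of items in $T$. Hence every edge of $H$ whose item is outside $T$ belongs to $H_r(X'')$. Let $U\subseteq C\setminus S$. Applying~\eqref{eq:blocks} to $S\cup U$ and using $\Gamma_H(S)\subseteq T$, we get
\[
q|S|+q|U|-|T|-|\Gamma_H(U)\setminus T|\le d+2\Delta.
\]
Subtracting~\eqref{eq:viol} gives $q|U|-|\Gamma_H(U)\setminus T|\le\Delta$.
\end{proof}

We solve the two subinstances recursively with these bounds, obtaining $y'$ and $y''$. We return the vector $y$ that agrees with $y'$ on $T$ and with $y''$ elsewhere. This completes the description of the protocol.

\medskip
It remains to analyze Step~5, which we do by induction on $k$. The vector $y$ lies between $p^0$ and $p^{2R}$. The table shows that $y\le y'$ and $y\le y''$. Hence $H(y)$ contains all edges of $H(y')$ in $S\times T$ and all edges of $H(y'')$ in $(C\setminus S)\times(I\setminus T)$. The deficiency of $H(y)$ is therefore at most the sum of the two deficiencies. Using~\eqref{eq:charge} and $3h\delta=1/(4Qh)$, we obtain
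\begin{align*}
\df(H(y))&\le d+3\Delta+\frac{k'\log k'+k''\log k''}{4Qh}\\
&\le d+\frac{\min\{k',k''\}+k'\log k'+k''\log k''}{4Qh}
\ \le\ d+\frac{k\log k}{4Qh}.
\end{align*}
The last inequality holds because $\min\{k',k''\}\le k/2$.

Every split divides $K$ into two nonempty parts, so there are at most $2m$ calls. Each call passes through Step~1 at most $nm+1$ times. Each pass uses at most $h$ refinements and $O(nmR)$ other queries. This gives the query bound.
\end{proof}

\subsection{Serving everyone}\label{sec:all}

If the steps expand by a factor larger than one, then the remaining deficiency can be repaired by changing only a few items. We repeat this until no item moves.

\begin{theorem}\label{thm:main}
Suppose that we are given a ladder of length $2R$ whose steps are $(1+\varepsilon)$-expanding. With $\exp(O(\varepsilon^{-2}\log^9m))$ queries, we can find $y$ in its box such that $H(y)$ is $1$-expanding.
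\end{theorem}
\begin{proof}
Put $q_t:=1+(h-t)/Q$ for $0\le t\le h$. For each $t$, we construct a ladder of length $2R$ in the given box that has $q_t$-expanding steps and moves at most $m/2^t$ items. The given ladder serves for $t=0$, since $q_0\le1+\varepsilon$. For $t=h$, we have $m/2^h<1$. Thus the last ladder is constant, and its only vector is the required $y$.

Let $(x^0,\dots,x^{2R})$ be the ladder for some $t<h$, and let $K$ be the set of items that it moves. Put $q:=q_t$ and $q':=q_{t+1}=q-1/Q$. Apply Theorem~\ref{thm:core} to the subinstance $(N,M,K)$ and the upper half $(x^R,\dots,x^{2R})$, with $d=0$. Since $\log|K|\le h$, we obtain $z$ with $x^R\le z\le x^{2R}$ and
\begin{equation}\label{eq:almost}
\df(H(z))\le\frac{|K|}{4Q}.
\end{equation}

\begin{claim}\label{cl:repair}
There is $z'$ with $x^0\le z'\le z$ such that $H(z')$ is $q'$-expanding and $z'$ differs from $z$ in at most $|K|/2$ coordinates.
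\end{claim}
\begin{proof}
Apply Theorem~\ref{thm:eq} to the ladder $(x^0,\dots,x^R,z)$ of length $R+1$, with $C=N$, demand $q'$, and $P=\{\mathbf{1}\}$. Let $z'$ be the resulting size vector.

Put $T_r:=\{a\mid\tau_a\le r\}$, and let $S_r$ be the set of agents with positive weight on $T_r$. For $0\le r<R$, property E3 gives $|T_r|\le\ell(T_r)\le q'|S_r|$. Property E4 and the expansion of the $r$-th step give $|T_{r+1}|\ge q|S_r|$. Thus $|T_{r+1}|\ge(1+1/(2Q))|T_r|$. Since $(1+1/(2Q))^R\ge2^h>m$, the set $T_0$ is empty. By E3, we have $\ell_a\le1$ for all $a$. By E1, the graph $H(z')$ is $q'$-expanding.

Now put $T:=\{a\mid\tau_a<R+1\}$, and let $S$ be the set of agents with positive weight on $T$. By E3, $|T|\le q'|S|$. By E5, all neighbors of $S$ in $H(z)$ lie in $T$. So~\eqref{eq:almost} gives
\[
\frac{|S|}{Q}=(q-q')|S|\le q|S|-|T|\le\frac{|K|}{4Q}.
\]
Hence $|T|\le2|S|\le|K|/2$. By E6, $z'$ agrees with $z$ outside $T$.
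\end{proof}

Apply Theorem~\ref{thm:round} with $G_0(a)=\{x^0_a,z_a\}$ and $L=2R$. The ladder associated with $z'$ lies between $x^0$ and $z$, has $q'$-expanding steps, and is constant in every coordinate with $z'_a=z_a$. By searching the grid, we therefore find a ladder as required for $t+1$.

There are $h$ rounds, each with $(nm)^{O(R^2)}$ queries. Expansion implies $n\le m$, and the bound follows from~\eqref{eq:par}.
\end{proof}

\section{House Allocation with Spare Items}

To apply Theorem~\ref{thm:main}, we only need an initial ladder. In this section we assume that an item of size zero is worthless, that is, $v_{ia}(0)=0$ for all $i$ and $a$.

\begin{theorem}\label{thm:house}
Let $s\in\{1,\dots,n\}$ and $m\ge n+s+1$. There is a deterministic protocol with
\[
nm+\exp\bigl(O((n/s)^2\log^9n)\bigr)
\]
queries that finds an envy-free matching in which the utility of every agent $i$ is at least the $(n+s+1)$-st largest of the numbers $v_{ia}(1)$ $(a\in M)$.
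\end{theorem}
\begin{proof}
Put $\kappa:=n+s$ and $\varepsilon:=s/n$. We evaluate all whole items, select the $\kappa+1$ best ones for each agent, and discard the items that were never selected. This does not change the guarantee to be proved. So we may assume that $\kappa<m\le n(\kappa+1)$.

Apply Theorem~\ref{thm:eq} to the ladder $(\mathbf{0},\mathbf{0},\mathbf{1})$, with $C=N$, $q=1+\varepsilon$, and $P=\{\mathbf{1}\}$. Then $\ell(M)=\kappa$. Suppose that $\ell_b>1$ for some $b$. Then $\tau_b=0$ by E3. Since $H(\mathbf{0},\mathbf{0})$ is complete, E4 gives $\tau_a=0$ for all $a$. By E3, we get $\ell(M)\ge m>\kappa$, a contradiction. Thus $\ell_a\le1$ for all $a$, and $H(y)$ is $(1+\varepsilon)$-expanding. Moreover, $y_a<1$ implies $\ell_a\ge1$ by E6 and E3. So at most $\kappa$ coordinates of $y$ are below $1$.

Apply Theorem~\ref{thm:round} with $G_0(a)=\{0,1\}$ and $L=2R$. By searching the grid, we find a ladder with $(1+\varepsilon)$-expanding steps whose first vector has at most $\kappa$ coordinates below $1$. Theorem~\ref{thm:main} gives a vector $x$ in its box such that $H(x)$ is $1$-expanding. Hence there is an envy-free matching with utilities $u_i(x)$. For every agent, one of her $\kappa+1$ best items has size $1$ in $x$. This proves the guarantee.
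\end{proof}

We now return to the situation of Ito et al.~\cite{Ito}, in which the agents already hold an envy-free matching and nobody may be made worse off. We allow the agents to move simultaneously. The proof is the usual lattice argument of Demange and Gale~\cite{DG}.

\begin{corollary}\label{cor:reform}
In the setting of Theorem~\ref{thm:house}, suppose that all $v_{ia}$ are strictly increasing and that an envy-free matching $(\mu,x)$ is given. Then, within the same query bound, we can also ensure that no agent is worse off than in $(\mu,x)$.
\end{corollary}
\begin{proof}
Let $(\mu',x')$ be the matching of Theorem~\ref{thm:house}. Let $A$ be the set of agents who are strictly better off in it than in $(\mu,x)$. We give the agents in $A$ their new pieces and let the others keep their old ones.

Suppose that $\mu'(j)=\mu(i)=a$ with $j\in A$ and $i\notin A$. Since $j$ did not envy $i$ and is now better off, we have $x'_a>x_a$. Since $i$ does not envy $j$ in $(\mu',x')$, her utility there is at least $v_{ia}(x'_a)>v_{ia}(x_a)$. This contradicts $i\notin A$. Hence we have a matching. Every agent has the larger of her two utilities, and every piece comes from one of two envy-free matchings. Thus nobody has envy.
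\end{proof}

\section{Cake Cutting with Connected Pieces}\label{sec:cake}

The cake is $[0,1]$, and every agent $i$ has a nonatomic probability measure $V_i$ on it. In the Robertson--Webb model~\cite{RW}, an evaluation query returns $V_i([x,y])$. A cut query, given $x$ and $t\le V_i([x,1])$, returns the smallest $y\ge x$ with $V_i([x,y])=t$. We allow part of the cake to remain unallocated.

Here the items are not given in advance, and the protocol has to choose them. Each item will be a group of overlapping intervals, from which its owner takes the one she likes best.

\begin{theorem}\label{thm:cake}
Let $s\in\{1,\dots,n\}$. There is a deterministic protocol with $\exp(O((n/s)^2\log^9n))$ Robertson--Webb queries that finds disjoint intervals $A_i$ $(i\in N)$ such that
\[
V_i(A_i)\ge V_i(A_j)\quad\text{and}\quad V_i(A_i)\ge\frac{1}{n+s+1}\qquad\text{for all }i,j\in N.
\]
\end{theorem}
\begin{proof}
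Put $\kappa:=n+s$, $\varepsilon:=s/n$, and $\eta:=1/(3\kappa(\kappa+1))$. Let $R$ be given by~\eqref{eq:par} for $m=\kappa$. Every agent cuts the cake into intervals of value $\eta$. Together, these cuts give marks $0=\lambda_0<\lambda_1<\dots<\lambda_J=1$ with $J=O(n^3)$. Each \emph{cell} $[\lambda_{a-1},\lambda_a]$ is worth at most $\eta$ to everyone.

We introduce items $a=1,\dots,J-1$. At size $x$, item $a$ is the interval
\[
Z_a(x):=[\lambda_a,\max\{\lambda_a,x\}],\qquad\text{and}\qquad v_{ia}(x):=V_i(Z_a(x)).
\]
A query to $v_{ia}$ takes $O(1)$ Robertson--Webb queries. A \emph{grouping} is a partition of these items into sets $M_1,\dots,M_\kappa$, some of which may be empty. It \emph{fits} a size vector $x$ if $Z_a(x_a)$ and $Z_b(x_b)$ are disjoint whenever $a$ and $b$ lie in different groups. A graph is \emph{group-expanding} if every $S\subseteq N$ has neighbors in at least $(1+\varepsilon)|S|$ groups.

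\begin{claim}\label{cl:kkm}
There are a size vector $y$ and a grouping that fits $y$ such that $H(y)$ is group-expanding and $u_i(y)\ge1/\kappa-2\eta$ for every agent $i$.
\end{claim}
\begin{proof}
Consider the partitions $\xi$ of the cake given by $0=\xi_0\le\xi_1\le\dots\le\xi_\kappa=1$. Through the lengths of their parts, they form the standard simplex with $\kappa$ vertices. Let $\theta_a(t)$ be $1$ for $t\le\lambda_{a-1}$, $0$ for $t\ge\lambda_a$, and linear in between. Define the continuous functions
\[
y_{ka}(\xi):=\lambda_a+\theta_a(\xi_{k-1})\max\{0,\xi_k-\lambda_a\},\qquad
U_{ik}(\xi):=\max_a v_{ia}(y_{ka}(\xi)).
\]
We have $y_{ka}(\xi)=\lambda_a$ unless $\xi_{k-1}<\lambda_a<\xi_k$. In particular, $U_{ik}(\xi)=0$ if the $k$-th part has length zero.

Let $\lambda_b$ be the first mark with $\lambda_b\ge\xi_{k-1}$. If $b+1<J$ and $\lambda_{b+1}\le\xi_k$, then item $b+1$ gives the interval $[\lambda_{b+1},\xi_k]$, and the rest of the $k$-th part lies within two cells. Otherwise the whole part lies within two cells. In both cases $U_{ik}(\xi)\ge V_i([\xi_{k-1},\xi_k])-2\eta$. Hence
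\[
\max_k U_{ik}(\xi)\ge1/\kappa-2\eta>0.
\]

For $0<\zeta<1/\kappa-2\eta$, let $w_{ik}(\xi)$ be proportional to
\[
\max\bigl\{0,\ U_{ik}(\xi)-\max_{k'}U_{ik'}(\xi)+\zeta\bigr\},
\]
normalized so that $\sum_k w_{ik}(\xi)=1$. These weights are continuous and vanish on parts of length zero. Thus $\xi\mapsto(\frac1n\sum_i w_{ik}(\xi))_k$ is a continuous map of the simplex that sends every face into itself. By a standard consequence of Brouwer's theorem, such a map is surjective. So there is $\xi$ with $\sum_i w_{ik}(\xi)=n/\kappa$ for every $k$.

Let $\zeta\to0$ and pass to a convergent subsequence. We obtain a partition $\xi$ and nonnegative weights $w_{ik}$ with row sums $1$ and column sums $n/\kappa$, such that $w_{ik}>0$ only if $k$ maximizes $U_{ik}(\xi)$.

Put $M_k:=\{a\mid\xi_{k-1}<\lambda_a\le\xi_k\}$, and put $y_a:=y_{ka}(\xi)$ for $a\in M_k$. Then $Z_a(y_a)\subseteq(\xi_{k-1},\xi_k]$, so the grouping fits $y$. Moreover, $u_i(y)=\max_kU_{ik}(\xi)$. If $w_{ik}>0$, then $i$ has a neighbor in $M_k$ in the graph $H(y)$. A set $S$ of agents has total weight $|S|$, and each group receives weight $n/\kappa$. Hence $S$ has neighbors in at least $\kappa|S|/n=(1+\varepsilon)|S|$ groups.
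\end{proof}

Apply Theorem~\ref{thm:round} with $L=2R$ and with $G_0(a)$ equal to the set of all marks. This takes $n^{O(R)}$ queries. Rounding a size down to a mark loses at most $\eta$, and $1/\kappa-3\eta=1/(\kappa+1)$. By Claim~\ref{cl:kkm}, we can therefore search the grid and the groupings to find a ladder $(z^0,\dots,z^{2R})$ and a grouping such that
\begin{itemize}
\item the grouping fits $z^{2R}$,
\item every step is group-expanding, and
\item $u_i(z^0)\ge1/(\kappa+1)$ for every agent $i$.
\end{itemize}
Group expansion for $S=N$ shows that all groups are nonempty.

We now treat each group as a single item. Let $z_a\colon[0,1]\to[0,1]$ be the piecewise linear function with $z_a(r/(2R))=z^r_a$, and define
\[
\hat v_{ik}(\sigma):=\max_{a\in M_k}v_{ia}(z_a(\sigma))\qquad(k=1,\dots,\kappa).
\]
These functions are continuous and nondecreasing. We have $\hat v_{ik}(\sigma)\ge t$ exactly when, for some $a\in M_k$, the point $\Cut(i,a,t)$ exists and is at most $z_a(\sigma)$. Since the functions $z_a$ are known, both kinds of queries to $\hat v_{ik}$ take $O(J)$ Robertson--Webb queries.

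In the new instance, the vectors $(r/(2R))\mathbf{1}$ for $0\le r\le2R$ form a ladder whose steps are $(1+\varepsilon)$-expanding. Theorem~\ref{thm:main} yields a matching $(\mu,\sigma)$ in which every agent receives a favorite group. Let $A_i$ be an interval that is best for $i$ among the intervals $Z_a(z_a(\sigma_{\mu(i)}))$ with $a\in M_{\mu(i)}$. These intervals are disjoint because the grouping fits $z^{2R}$. For all agents $i$ and $j$,
\[
V_i(A_i)=\hat v_{i\mu(i)}(\sigma_{\mu(i)})\ge\hat v_{i\mu(j)}(\sigma_{\mu(j)})\ge V_i(A_j).
\]
Moreover, $V_i(A_i)\ge\max_k\hat v_{ik}(0)=u_i(z^0)\ge1/(\kappa+1)$. Since $\kappa\le2n$, the query bound follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We showed that a small fraction of spare items reduces the query complexity of exactly envy-free matchings of trimmed items to quasi-polynomial, for arbitrary continuous monotone utilities. For cake cutting with connected pieces and free disposal, the same method gives an asymptotically optimal share with quasi-polynomially many queries.

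We did not obtain a polynomial bound. The only superpolynomial ingredient is the grid of Theorem~\ref{thm:round}, so it would suffice to find the required ladders of polylogarithmic length with polynomially many queries. We also gave no efficient bound on the computation between queries. With only $O(\sqrt n)$ spare items, our bound does not improve on the exponential ones, and we do not know whether subexponentially many queries suffice there. Finally, our protocol guarantees at most the share $1/(n+2)$, and it leaves open whether a bounded protocol can guarantee $1/n$ with envy-free connected pieces for every $n$.

\begin{thebibliography}{99}

\bibitem{AJM}
Saeed Alaei, Kamal Jain, and Azarakhsh Malekian.
Competitive equilibria in two-sided matching markets with general utility functions.
\emph{Operations Research}, 64(3):638--645, 2016.

\bibitem{Aziz}
Haris Aziz.
A deterministic polynomial-query protocol for envy-free cake cutting.
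arXiv:2611.30002, 2026.

\bibitem{AM}
Haris Aziz and Simon Mackenzie.
A discrete and bounded envy-free cake cutting protocol for any number of agents.
In \emph{Proceedings of FOCS}, pages 416--427, 2016. Full version: arXiv:1604.03655.

\bibitem{BT}
Steven J. Brams and Alan D. Taylor.
An envy-free cake division protocol.
\emph{American Mathematical Monthly}, 102(1):9--18, 1995.

\bibitem{DG}
Gabrielle Demange and David Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, 53(4):873--888, 1985.

\bibitem{FH}
Alireza Farhadi and Mohammadtaghi Hajiaghayi.
The query complexity of envy-free division: Cake, chores, and mixed resources.
arXiv:2611.11424, 2026.

\bibitem{Gale}
David Gale.
Equilibrium in a discrete exchange economy with money.
\emph{International Journal of Game Theory}, 13(1):61--64, 1984.

\bibitem{GSV}
Jiarui Gan, Warut Suksompong, and Alexandros A. Voudouris.
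Envy-freeness in house allocation problems.
\emph{Mathematical Social Sciences}, 101:104--106, 2019.

\bibitem{HK}
John E. Hopcroft and Richard M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM Journal on Computing}, 2(4):225--231, 1973.

\bibitem{Ito}
Takehiro Ito, Yuni Iwamasa, Naonori Kakimura, Naoyuki Kamiyama, Yusuke Kobayashi, Yuta Nozaki, Yoshio Okamoto, and Kenta Ozeki.
Reforming an envy-free matching.
arXiv:2207.02641, 2022.

\bibitem{Kakutani}
Shizuo Kakutani.
A generalization of Brouwer's fixed point theorem.
\emph{Duke Mathematical Journal}, 8(3):457--459, 1941.

\bibitem{MS}
Simon Mackenzie and Mashbat Suzuki.
Exact envy-free cake cutting with polynomial expected queries.
arXiv:2610.28535, 2026.

\bibitem{MS2}
Simon Mackenzie and Mashbat Suzuki.
Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting.
arXiv:2611.20890, 2026.

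\bibitem{MeunierSu}
Fr\'ed\'eric Meunier and Francis Edward Su.
Multilabeled versions of Sperner's and Fan's lemmas and applications.
\emph{SIAM Journal on Applied Algebra and Geometry}, 3(3):391--411, 2019.

\bibitem{Quinzii}
Martine Quinzii.
Core and competitive equilibria with indivisibilities.
\emph{International Journal of Game Theory}, 13(1):41--60, 1984.

\bibitem{RW}
Jack Robertson and William Webb.
\emph{Cake-Cutting Algorithms: Be Fair If You Can}.
A K Peters, 1998.

\bibitem{SHA}
Erel Segal-Halevi, Avinatan Hassidim, and Yonatan Aumann.
Waste makes haste: Bounded time algorithms for envy-free cake cutting with free disposal.
\emph{ACM Transactions on Algorithms}, 13(1), Article 12, 2016.

\bibitem{Stromquist}
Walter Stromquist.
Envy-free cake divisions cannot be found by finite protocols.
\emph{Electronic Journal of Combinatorics}, 15(1):R11, 2008.

\bibitem{Tardos}
\'Eva Tardos.
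A strongly polynomial minimum cost circulation algorithm.
\emph{Combinatorica}, 5(3):247--255, 1985.

\bibitem{YB}
Qilin Ye and Yannan Bai.
Cutting down the tower: Single-exponential envy-free cake cutting.
arXiv:2609.05191, 2026.

\end{thebibliography}

\end{document}
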